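# A one-step proof of the waiting-time theorem under weak lower decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristadoro, Degli Esposti, Jakšić and Raquépas proved that, under a weak lower-decoupling condition, the waiting time for a prefix of a sequence grows no faster, on the exponential scale, than the reciprocal of its probability. Their proof applies the decoupling inequality exponentially many times, along inductively chosen gaps. We show that one application is enough. We apply it to the set of all words that avoid the target, and the resulting event is small in every stationary process, because it has many disjoint translates. The proof takes half a page and uses only Borel–Cantelli and Fubini.

## 1. The theorem

Let $\mathcal A$ be a countable alphabet, $\varphi$ the left shift on $\Omega=\mathcal A^{\mathbb N}$, and $Q$ a shift-invariant probability measure on $\Omega$. A word $a\in\mathcal A^n$ *occurs at position $k$* of $y$ if $y_k^{k+n-1}=a$. Let $T_a(y)\in\mathbb N\cup\{\infty\}$ be the first such position, and write $Q[a]=Q\{y_1^n=a\}$. For $x,y\in\Omega$, put

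$$
W_n(x,y)=T_{x_1^n}(y),\qquad \bar h(x)=\limsup_{n\to\infty}-\frac1n\log Q[x_1^n]\in[0,\infty].
$$

The *weak lower-decoupling* condition of [2] is the following.

> **(WLD)** For every $K\in\mathbb N$ there are nonnegative sequences $c_n=o(n)$ and $\tau_n\le e^{o(n)}$ such that, for all $n,m\in\mathbb N$, $a\in\mathcal A^n$ and $B\subseteq\mathcal A^m$, some integer $0\le \ell\le\tau_n$ satisfies
> $$
> Q\{y_1^n=a,\ y_{n+\ell+1}^{n+\ell+m}\in B\}\ \ge\ e^{-c_n}\,Q[a]\,Q\{y_1^m\in B\}-e^{-Kn}. \tag{1}
> $$

The gap $\ell$ may depend on $a$ and $B$. In [2] the two sequences are also nondecreasing and integer-valued, which we do not need.

**Theorem.** *Suppose that $Q$ satisfies (WLD). Then, for every $x\in\Omega$,*

$$
\limsup_{n\to\infty}\frac{\log W_n(x,y)}{n}\le \bar h(x) \tag{2}
$$

*for $Q$-almost every $y$. Consequently, (2) holds $(P\times Q)$-almost surely for every probability measure $P$ on $\Omega$.*

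The main result of [2], Theorem 3.4, is the last assertion for stationary $P$ whose finite-dimensional marginals are absolutely continuous with respect to those of $Q$.

## 2. The proof

**Lemma.** *Let $Q$ be any shift-invariant probability measure, $a$ a word, $g\ge1$ an integer and $t\ge1$ a real number. Let $E$ be the event that $a$ occurs at position $1$ but at none of the positions $g+k$, $1\le k\le t$. Then $Q(E)\le g/t$.*

*Proof.* Consider the translates $E_j=\varphi^{-jg}E$ for integers $0\le j\le t/g$. There are more than $t/g$ of them, each of probability $Q(E)$, so it suffices to show that they are disjoint.

Let $i<j$. The event $E_j$ requires an occurrence of $a$ at position $jg+1$. The event $E_i$ forbids it, because $jg+1=ig+g+k$ with $k=(j-i-1)g+1$, and $1\le k\le jg\le t$. ∎

*Proof of the Theorem.* Given $a\in\mathcal A^n$ and $t\ge1$, apply (1) to the set $B$ of words of length $m=\lfloor t\rfloor+n-1$ that do not contain $a$. Then $\{y_1^m\in B\}=\{T_a>t\}$, and the event on the left of (1) is the event $E$ of the Lemma, with $g=n+\ell\le n+\tau_n$. Hence

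$$
Q[a]\;Q\{T_a>t\}\ \le\ e^{c_n}\Big(\frac{n+\tau_n}{t}+e^{-Kn}\Big). \tag{3}
$$

Fix $x$. We may assume $\bar h(x)<\infty$, so that every $Q[x_1^n]$ is positive. Let $r>\bar h(x)$, fix an integer $K\ge r$, and take $a=x_1^n$ and $t=e^{rn}$ in (3):

$$
Q\{y: W_n(x,y)>e^{rn}\}\ \le\ \frac{e^{c_n}(n+\tau_n+1)\,e^{-rn}}{Q[x_1^n]}\ \le\ e^{-(r-\bar h(x))n+o(n)}.
$$

This is summable in $n$. By Borel–Cantelli, $\limsup_n\frac1n\log W_n(x,y)\le r$ for $Q$-almost every $y$. Letting $r\downarrow\bar h(x)$ along a sequence proves (2). Both sides of (2) are jointly measurable in $(x,y)$, so the statement for $P\times Q$ follows from Fubini's theorem. ∎

## 3. Earlier work, and what is new

### Earlier results

Wyner and Ziv [8] proved that $\frac1n\log W_n$ converges in probability to the entropy when $P=Q$ is an irreducible finite-state Markov chain. Shields [7] proved almost sure convergence for such chains and for functions of them. He also showed that convergence can fail for a mixing process. Kontoyiannis [6, Theorem 4] allowed $P\ne Q$ when $Q$ is $\psi$-mixing. Cristadoro, Degli Esposti, Jakšić and Raquépas [2] replaced $\psi$-mixing by (WLD).

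The proof in [2] is the only earlier proof under (WLD) that I know. It adapts Kontoyiannis' blocking argument. Later work follows the same line. Cuneo and Raquépas [3, Lemma 3.1] derive Kontoyiannis-type geometric bounds under the stronger condition of selective lower decoupling, which has no additive error term. Barnfield, Grondin, Pozzoli and Raquépas [1] take such a bound as a hypothesis.

### The simplification

The blocking argument bounds $Q\{T_a>t\}$ by testing for $a$ in many separated blocks, and showing that each test has a fair chance of success when the others have failed. Under (WLD), the proof in [2] needs five steps:

1. Two preliminary reductions, with parameters $\eta,\epsilon,K,N$, restrict attention to words whose probability dominates the additive error in (1).
2. An induction constructs gaps $\ell^{(j)}$ and avoidance events $A_j$, invoking (WLD) once for each of about $t/(n+\tau_n)$ blocks. The induction is needed because each gap depends on the event built so far.
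3. A telescoping product expresses the last avoidance probability through the ratios $Q(A_{j+1})/Q(A_j)$.
4. A case distinction on the size of that probability absorbs the errors $e^{-Kn}/Q(A_j)$ in the factors.
5. Further estimates turn the product into a summable bound.

Section 2 replaces these steps by one application of (WLD), to one explicit set, together with the disjointness of translates. There is only one gap, so its dependence on $B$ causes no difficulty. The additive error appears once and is handled by choosing $K\ge r$.

The new contribution is this proof. The fact that (2) holds for every $x$ is a convenience, and could also be extracted from the argument in [2]. The blocking method does give more about the tail of $T_a$: when there is no additive error, it gives geometric decay in $t$, whereas (3) gives decay like $1/t$. Geometric decay is used in [1, 3], but it is not needed for the Theorem or for its companion statements in Section 4.

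### Sources of the idea

For $g=1$, the Lemma is the familiar consequence of Kac's return-time formula [5] and Markov's inequality. Its proof is the pigeonhole argument of the Poincaré recurrence theorem. Kac's formula was used to bound recurrence times in [6, 8]. Comparing the law of a hitting time with its law conditioned on the target is standard in the study of return-time statistics; see [4]. The observation made here is that, for the right choice of $B$, the left side of (1) is exactly the probability of a gapped non-return event.

## 4. The companion statements of [2]

This section is not needed for the Theorem. It shows that (3) also yields the corollary and the variants that accompany the Theorem in [2].

Define the longest match length by

$$
L_m(x,y)=\max\{n: W_n(x,y)+n\le m\}.
$$

If there is no such $n$, set $L_m=0$ and read $(\log m)/L_m$ as $\infty$.

**Corollary.** *Suppose that $Q$ satisfies (WLD). Fix $x\in\Omega$ and write $p_n=Q[x_1^n]$. The following hold for $Q$-almost every $y$.*

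*(a) If $\bar h(x)<\infty$, then $\log(W_np_n)=o(n)$.*

*(b) Let $0<\beta\le1$. Suppose that $c_n$ and $\tau_n$ can be chosen independently of $K$, with $c_n+\log(1+\tau_n)=o(n^\beta)$. If every $p_n$ is positive, then $\log(W_np_n)=o(n^\beta)$.*

*(c) If $h(x)=\lim_n-\frac1n\log p_n$ exists in $[0,\infty]$, then*

$$
\lim_{n\to\infty}\frac{\log W_n}{n}=\lim_{m\to\infty}\frac{\log m}{L_m}=h(x).
$$

*Proof.* As in [6], the lower bounds come from stationarity and the union bound:

$$
Q\{W_n\le t\}\le t\,p_n\qquad(t>0). \tag{4}
$$

If $p_n>0$ and $s\ge1$, then (4) with $t=1/(sp_n)$ and (3) with $t=s/p_n$ give

$$
Q\{|\log(W_np_n)|>\log s\}\ \le\ \frac{1+e^{c_n}(n+\tau_n)}{s}+\frac{e^{c_n-Kn}}{p_n}. \tag{5}
$$

For (a), fix $K>\bar h(x)$ and take $s=e^{\epsilon n}$. For (b), first let $K\to\infty$, which removes the last term of (5), and then take $s=e^{\epsilon n^\beta}$. In both cases the bound is summable for every $\epsilon>0$, and Borel–Cantelli applies.

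For (c), let $r<h(x)$. By (4), $Q\{W_n\le e^{rn}\}\le e^{rn}p_n$, which is summable. Letting $r\uparrow h(x)$ along a sequence and using the Theorem, we get $\frac1n\log W_n\to h(x)$ almost surely.

The sequence $V_n=W_n+n$ is nondecreasing, and since $h(x)\ge0$ it also satisfies $\frac1n\log V_n\to h(x)$. If every $V_n$ is finite, then $L_m\to\infty$ and $V_{L_m}\le m<V_{L_m+1}$ for large $m$. Taking logarithms and dividing by $L_m$ gives the second limit. If some $V_n$ is infinite, then $h(x)=\infty$ and $L_m$ is bounded, so the second limit holds again. ∎

By Fubini's theorem, part (b) contains Remark 7.1 of [2]. Likewise, part (c) contains Corollary 3.5 of [2]. Indeed, the cross-entropy regularity assumed there says that $h$ exists $P$-almost surely, is shift invariant, and integrates to the cross entropy. For ergodic $P$, both estimators in (c) therefore converge almost surely to the cross entropy.

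Finally, Remark 3.2 of [2] considers the variant of (WLD) in which $B$ lies to the left of $a$. This is (WLD) for the time reversal $\widehat Q$, defined by $\widehat Q[\widehat a]=Q[a]$, where $\widehat a$ is $a$ read backwards. A word avoids $a$ exactly when its reversal avoids $\widehat a$, so $Q\{T_a>t\}=\widehat Q\{T_{\widehat a}>t\}$. Thus (3) for $\widehat Q$ gives (3) for $Q$. Since (WLD) was used only through (3), the Theorem and the Corollary hold under this variant too.

## References

[1] N. Barnfield, R. Grondin, G. Pozzoli and R. Raquépas, *On the Ziv–Merhav theorem beyond Markovianity I*, Canad. J. Math. 77 (2025), 891–915. arXiv:2310.01367.

[2] G. Cristadoro, M. Degli Esposti, V. Jakšić and R. Raquépas, *On a waiting-time result of Kontoyiannis: mixing or decoupling?*, arXiv:2209.09717 (2022).

[3] N. Cuneo and R. Raquépas, *Large deviations of return times and related entropy estimators on shift spaces*, arXiv:2306.05277 (2023).

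[4] M. Hirata, B. Saussol and S. Vaienti, *Statistics of return times: a general framework and new applications*, Comm. Math. Phys. 206 (1999), 33–55.

[5] M. Kac, *On the notion of recurrence in discrete stochastic processes*, Bull. Amer. Math. Soc. 53 (1947), 1002–1010.

[6] I. Kontoyiannis, *Asymptotic recurrence and waiting times for stationary processes*, J. Theoret. Probab. 11 (1998), 795–811.

[7] P. C. Shields, *Waiting times: positive and negative results on the Wyner–Ziv problem*, J. Theoret. Probab. 6 (1993), 499–519.

[8] A. D. Wyner and J. Ziv, *Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression*, IEEE Trans. Inform. Theory 35 (1989), 1250–1258.
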